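\documentclass[12pt, reqno]{amsart}

\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title{The Smallest Fan of Tropical Eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sturmfels and Tran divided the $n\times n$-matrices into at most $n^n$ cones on which the tropical eigenpair is linear, and showed that these cones fail to form a fan. We determine the smallest fan that refines them. It is unique, it equals Tran's fan of polytropes, and it has $2^{\Theta(n^2)}$ maximal cones. The same order of growth holds for skew-symmetric matrices. For irreducible sparse matrices we characterize the supports that need no refinement.
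\end{abstract}

\maketitle

\section{Introduction}

In the max-plus semiring, where $u\oplus v=\max\{u,v\}$ and $u\odot v=u+v$, an \emph{eigenpair} of an $n\times n$-matrix $A=(a_{ij})$ is a solution $(\lambda,x)$ of
\[
A\odot x\,=\,\lambda\odot x,
\]
with $\lambda\in\R$ and $x\in\mathbb{TP}^{n-1}=\R^n/\R(1,\ldots,1)$. We allow entries equal to $-\infty$, and we record the positions of the finite entries in a directed graph $G=([n],E)$, which may have loops. Throughout, $n\geq 2$ and $G$ is strongly connected. We write $\R^E$ for the space of matrices with support $G$, so the complete graph with all loops gives $\R^{n\times n}$. A \emph{connected function} in $G$ is a set $\phi$ of arcs, one leaving each vertex, that contains exactly one directed cycle. We build on the following known description of generic eigenpairs.

\begin{prop}\label{prop:cones}
The space $\R^E$ is covered by cones $\Omega_\phi\simeq\R^n\times\R_{\geq0}^{|E|-n}$ with disjoint interiors, one for each connected function $\phi$ in $G$. In the interior of $\Omega_\phi$ the eigenpair is unique and depends linearly on the matrix. Different cones give different linear maps.
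\end{prop}

For $\R^{n\times n}$ this is the main theorem of Sturmfels and Tran \cite[Theorem 2]{ST}, who also proved that these \emph{eigenpair cones} do not form a fan when $n\geq3$. Generic uniqueness was extended to stochastic games by Akian, Gaubert and Hochart \cite{AGH}, and cones of this kind for deterministic games on graphs appear in the work of Loff and Skomra \cite{LS}.

We call a complete polyhedral fan in $\R^E$ an \emph{eigenfan} if each of its maximal cones lies in some $\Omega_\phi$. Tran \cite{Tran} constructed a polytopal eigenfan $\cF_n$ in $\R^{n\times n}$ and described its face lattice. Its cones are the domains of linearity of the \emph{polytrope} of $A$, that is, of $\lambda$ together with the Kleene star of $A-\lambda$. A generic eigenvector is a single column of that Kleene star, so one might expect far smaller eigenfans to exist. Our main result says that there are none.

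\begin{thm}\label{thm:main}
Let $f_n$ be the number of maximal cones of $\cF_n$.
\begin{enumerate}
\item[(a)] Every eigenfan in $\R^{n\times n}$ has at least as many cones as $\cF_n$ in each dimension. Every eigenfan other than $\cF_n$ has more than $f_n$ maximal cones.
\item[(b)] There is a constant $\eta>0$ such that, for all large $n$,
\[
(4+\eta)^{n^2}\,\leq\, f_n\,\leq\,(19/3)^{n^2}.
\]
\item[(c)] For $n\geq3$ there is no coarsest eigenfan, that is, none that is refined by all others.
\end{enumerate}
\end{thm}

Thus the at most $n^n$ eigenpair cones must be cut into $2^{\Theta(n^2)}$ pieces before they meet face to face. For $n=3$, the $17$ cones must be cut into at least $68$. Parts (a) and (c) are proved in Section \ref{sec:fan}, where we obtain (a) for every support $G$ that contains all loops. Part (b) is proved in Section \ref{sec:count} by counting systems of shortest paths. We do not determine the exact base of the exponential. Our argument also improves both bounds of Cizma and Linial \cite{CL} on the number of such systems in undirected graphs.

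In Section \ref{sec:sparse} we decide for which supports no cutting is needed. Two distinct arcs of $G$ are \emph{in series} if every directed cycle contains both or neither. Let $\sim$ be the smallest equivalence relation on $[n]$ under which the tails of any two arcs in series are equivalent.

\begin{thm}\label{thm:sparse}
The eigenpair cones in $\R^E$ form a fan if and only if, for any two directed cycles $C$ and $C'$ of $G$, there are vertices $u\in C$ and $v\in C'$ with $u\sim v$.
\end{thm}

Section \ref{sec:skew} treats skew-symmetric matrices, which arise in ranking from pairwise comparisons \cite{EvdD}. Theorem \ref{thm:skew} shows that $2^{\Theta(n^2)}$ cones are needed there as well.

\section{Tropical Eigenvectors and Their Fans}\label{sec:fan}

We begin with standard facts from \cite[Chapter 4]{But}. All paths and cycles are directed and simple. The unique eigenvalue $\lambda(A)$ of $A\in\R^E$ is the largest mean weight of a cycle. The cycles attaining it, and their vertices, are \emph{critical}. Let $B=(b_{ij})=(a_{ij}-\lambda(A))$, and write $B(P)$ for the weight of a path $P$ in $B$. The entry $B^*_{ij}$ of the \emph{Kleene star} is the largest weight $B(P)$ of a path from $i$ to $j$, with $B^*_{ii}=0$. If $u$ is critical then column $u$ of $B^*$ is an eigenvector. If there is only one critical cycle then the eigenvector is unique.

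Given $(\lambda,x)$, the \emph{slack} of an arc $(i,j)$ is $\lambda+x_i-x_j-a_{ij}$, and the arc is \emph{tight} if its slack is zero. For an eigenpair all slacks are nonnegative, and a cycle is critical if and only if all its arcs are tight. Let $N_C$ be the cone of matrices for which the cycle $C$ is critical. The cones $N_C$ and their faces form the fan $\cN$ of linearity of $\lambda$.

\begin{proof}[Proof of Proposition \ref{prop:cones}]
We follow \cite[\S 3]{ST}. Let $e_\alpha$ be the unit vector of the arc $\alpha$, let $V\subset\R^E$ be the space of all matrices $(\lambda+x_i-x_j)$, and put
\begin{equation}\label{eq:omega}
\Omega_\phi\,=\,V+\R_{\geq0}\{-e_\alpha:\alpha\in E\backslash\phi\}.
\end{equation}
For any $A$ there is a unique pair $(\lambda,x)$ that makes all arcs of $\phi$ tight, and it is linear in $A$. This pair and the other $|E|-n$ slacks are linear coordinates on $\R^E$, and $\Omega_\phi$ is the set where those slacks are nonnegative. If $A\in\Omega_\phi$, then $(\lambda,x)$ is an eigenpair, the cycle $C$ of $\phi$ is critical, and
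\begin{equation}\label{eq:column}
B^*_{iu}\,=\,x_i-x_u\qquad\text{for all $i\in[n]$ and $u\in C$.}
\end{equation}
Indeed, no path from $i$ to $u$ weighs more than $x_i-x_u$, and the path in $\phi$ attains this value. In the interior of $\Omega_\phi$ the tight arcs are exactly those of $\phi$. So $C$ is the only critical cycle, and the eigenpair is unique and determines $\phi$. Hence the interiors are disjoint and the linear maps are distinct.

Conversely, let $A\in N_C$ and $u\in C$. For the eigenvector in column $u$ of $B^*$, the arcs of $C$ are tight and every vertex has a tight path to $u$. The tight arcs therefore contain a connected function with cycle $C$. So $N_C$ is the union of the $\Omega_\phi$ whose cycle is $C$.
\end{proof}

The next lemma is the only place where we use the defining property of an eigenfan.

\begin{lem}\label{lem:forced}
Let $\cG$ be an eigenfan. Every cone of $\cN$ is a union of cones of $\cG$. If a vertex $u$ is critical at a relative interior point of $\rho\in\cG$, then column $u$ of $B^*$ is linear on $\rho$.
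\end{lem}

\begin{proof}
The matrices whose only critical cycle is $C$ are dense in $N_C$. Hence every $A\in N_C$ lies in a maximal cone $\sigma\in\cG$ that contains such a matrix. If $\sigma\subseteq\Omega_\phi$, then the cycle of $\phi$ must be $C$. So $N_C$ is a union of such cones $\sigma$, and each face of $N_C$ is a union of faces of them. By \eqref{eq:column}, column $u$ of $B^*$ is linear on $\sigma$ for $u\in C$. If $A$ is in the relative interior of $\rho$, then $\rho$ is a face of $\sigma$, and the second claim follows.
\end{proof}

For the rest of this section we assume that $G$ contains all $n$ loops. We describe Tran's fan in this generality. Let
\[
L\,=\,\{A\in\R^E:a_{11}=\cdots=a_{nn}=\lambda(A)\}
\]
be the cone of $\cN$ on which all loops are critical. Its facets are the cones $L\cap N_C$, where $C$ is a cycle other than a loop. On $L$, each entry of $B^*$ is a maximum of linear forms. The common domains of linearity of these entries form a fan $\cK$ with support $L$. We call its maximal cones \emph{chambers}.

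Put $d_i=-e_{ii}$ and $D_S=\R_{\geq0}\{d_i:i\in S\}$ for $S\subseteq[n]$. Let $t_i(A)=\lambda(A)-a_{ii}\geq0$. Raising all diagonal entries of $A$ to $\lambda(A)$ changes neither $\lambda$ nor $B^*$, and gives a matrix $A_0\in L$ with $A=A_0+\sum_i t_i(A)\,d_i$. Since $A$ has a critical cycle, either some $t_i(A)$ is zero or $A_0$ lies in the relative boundary $\partial L$. It follows that the cones
\begin{equation}\label{eq:tran}
\kappa+D_S,\qquad\text{where $\kappa\in\cK$, and $S\neq[n]$ or $\kappa\subseteq\partial L$,}
\end{equation}
form a complete fan $\cF$, and that each sum in \eqref{eq:tran} is direct. These cones are the domains of linearity of $(\lambda,B^*)$, so $\cF=\cF_n$ when $G$ is complete. On each maximal cone the generic eigenpair is one linear map, so $\cF$ is an eigenfan. Replacing $\cK$ by the set of faces of $L$ in \eqref{eq:tran} gives $\cN$.

For $N\in\cN$, let $I=I(N)$ be the set of vertices that are not critical in the relative interior of $N$. The map $t=(t_i)_{i\in I}$ is linear on $N$. Its zero set is a face $N^0$, and $N=N^0+D_I$ is a direct sum. If $N$ is the smallest cone of $\cN$ containing $\tau\in\cF$, then likewise $\tau=\tau^0+D_I$, where $\tau^0=\tau\cap N^0$. The relative interior of $\tau^0$ lies in that of $N^0$.

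On $N^0$ \emph{every} vertex is critical. By Lemma \ref{lem:forced}, all of $B^*$ is then linear on each cone of $\cG$ in $N^0$. So every eigenfan refines $\cF$ on $N^0$. We now transfer this information from $N^0$ to $N$.

\begin{lem}\label{lem:inject}
Let $\cG$ be an eigenfan, and let $\tau$ and $N$ be as above. There is a cone $\sigma\in\cG$ with $\dim\sigma=\dim\tau$ such that $N$ is the smallest cone of $\cN$ containing $\sigma$, and $\sigma\cap N^0$ is a full-dimensional subcone of $\tau^0$.
\end{lem}

\begin{proof}
Since $\cG$ refines $\cF$ on $N^0$, there is a cone $\rho\in\cG$ that is full-dimensional in $\tau^0$. Among the cones $\sigma\in\cG$ with $\rho\subseteq\sigma\subseteq N$ and $\dim t(\sigma)=|I|$, choose one of least dimension. Such cones exist, because $\rho$ is a face of a cone that is full-dimensional in $N$.

Suppose that $t$ vanishes on a vector $v\in\spn\sigma\,\backslash\spn\rho$. The cone $\sigma+\spn\rho$ has lineality space $\spn\rho$. Hence every line in direction $v$ that meets this cone also meets one of its proper faces. So $t(\sigma)$ is covered by the images of the proper faces of $\sigma$ that contain $\rho$. One of these images has dimension $|I|$, contrary to the choice of $\sigma$.

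The kernel of $t$ on $\spn\sigma$ is therefore $\spn\rho$. This gives $\sigma\cap N^0=\rho$ and $\dim\sigma=\dim\rho+|I|=\dim\tau$. Finally, $\sigma$ contains a relative interior point of $N^0$ and a point where all coordinates of $t$ are positive. Their sum is in the relative interior of $N$.
\end{proof}

The cone $\sigma$ determines $N$, then $\tau^0$, and then $\tau$. Hence $\tau\mapsto\sigma$ is an injection $\cF\to\cG$ that preserves dimension. Suppose now that $\cG$ has as many maximal cones as $\cF$. Then the injection is bijective on maximal cones. For $N=N_C$, the cones $\sigma\cap N_C^0$ cover $N_C^0$, and each $\tau^0$ contains only one full-dimensional cone of this form. We conclude:
\begin{itemize}
\item[$(*)$] \emph{For each cycle $C$, the map $\sigma\mapsto\sigma\cap N_C^0$ is a bijection from the maximal cones of $\cG$ in $N_C$ to the cones of $\cF$ that are full-dimensional in $N_C^0$.}
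\end{itemize}
In particular, $\cG$ and $\cF$ have the same cones in $N_C^0$. It remains to show that the walls of $\cG$ cannot tilt as they leave this face.

\begin{lem}\label{lem:rigid}
If an eigenfan $\cG$ satisfies $(*)$, then $\kappa+\R_{\geq0}d_i\in\cG$ for every chamber $\kappa$ and every vertex $i$.
\end{lem}

\begin{proof}
Fix $i$, and let $C_0$ be the loop at another vertex. Then $N_{C_0}^0=L$, and $M=L+\R_{\geq0}d_i$ is a face of $N_{C_0}$. Intersecting the maximal cones of $\cG$ in $N_{C_0}$ with $M$, we get one cone $\mu_\kappa\in\cG$ for each chamber $\kappa$, with $\mu_\kappa\cap L=\kappa$. These cones cover $M$. Near a point $p\in L$, the cone $M$ is covered by those $\mu_\kappa$ with $p\in\kappa$. In particular, each $\mu_\kappa$ is full-dimensional in $M$.

Call $\kappa$ \emph{good} if $d_i\in\mu_\kappa$. It suffices to show that all chambers are good. Indeed, the cones $\kappa+\R_{\geq0}d_i\subseteq\mu_\kappa$ cover $M$, and equality follows because the $\mu_\kappa$ have disjoint relative interiors. We proceed in three steps.

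First, suppose that $\kappa$ has a facet $\kappa'$ in $N_C$, where $C$ is a cycle through $i$ other than the loop. Then $\kappa'+\R_{\geq0}d_i$ is a cone of $\cF$ in $N_C^0$, so it belongs to $\cG$ by $(*)$. It lies in $M$, hence in one of the cones $\mu_{\tilde\kappa}$. Since $\kappa'\subseteq\partial L$, the only chamber containing $\kappa'$ is $\kappa$. Thus $\tilde\kappa=\kappa$, and $\kappa$ is good.

Second, suppose that two chambers $\kappa_1,\kappa_2$ share a facet, and that some entry $B^*_{vu}$ with $u\neq i$ is given by different linear forms on them. We claim that both are good or neither is. The loop at $u$ is critical on $M$, so Lemma \ref{lem:forced} shows that $B^*_{vu}$ is linear on $\mu_{\kappa_1}$ and on $\mu_{\kappa_2}$. It equals $B(P_1)$ and $B(P_2)$ there, for two distinct paths from $v$ to $u$. The nonzero linear form $h=B(P_1)-B(P_2)$ on $\spn M$ satisfies
\[
h\geq0\ \text{ on }\mu_{\kappa_1},\qquad h\leq0\ \text{ on }\mu_{\kappa_2},\qquad h(d_i)=0.
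\]
Near a relative interior point of $\kappa_1\cap\kappa_2$, these two cones cover $M$, so both contain all nearby points of $M$ with $h=0$. Their common face therefore has codimension one in $M$, and it equals $\mu_{\kappa_1}\cap\{h=0\}=\mu_{\kappa_2}\cap\{h=0\}$. As $h(d_i)=0$, the claim follows.

Third, take any chamber $\kappa$ and any arc $(i,k)$ with $k\neq i$. Start at a generic point of $\kappa$ and increase $a_{ik}$. We pass from chamber to chamber, crossing facets transversally, until a cycle through $(i,k)$ becomes critical. The last chamber is good by the first step. At each crossing, some entry $B^*_{vu}$ changes its linear form. Here $u\neq i$, because paths ending at $i$ do not use the arc $(i,k)$, so a tie between two of them defines a hyperplane parallel to $e_{ik}$. By the second step, all chambers along the way are good, including $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (c)]
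The injection from Lemma \ref{lem:inject} proves the first sentence of (a). For the second, suppose that $\cG$ has as many maximal cones as $\cF$. Let $\tau\subseteq N_C$ be a maximal cone of $\cF$, and let $\sigma\subseteq N_C$ be the maximal cone of $\cG$ with $\sigma\cap N_C^0=\tau^0$. The cone $\kappa'=\tau\cap L$ is a face of a chamber. It is full-dimensional in $L\cap N_C$, so no other maximal cone of $\cF$ in $N_C$ contains it.

Let $i\notin C$. By Lemma \ref{lem:rigid}, the cone $\kappa'+\R_{\geq0}d_i$ belongs to $\cG$. It lies in $N_C$, hence in a maximal cone $\sigma'\subseteq N_C$ of $\cG$. Since $\sigma'\cap N_C^0$ contains $\kappa'$, statement $(*)$ gives $\sigma'=\sigma$. So $\sigma$ contains $\tau^0$ and all $d_i$ with $i\notin C$, and thus $\sigma\supseteq\tau$. The cones $\tau$ cover $\R^E$, and the cones $\sigma$ have disjoint interiors. Therefore $\cG=\cF$.

By (a), a coarsest eigenfan in $\R^{n\times n}$ would have to be $\cF_n$. For $n\geq3$ the eigenpair cones do not form a fan, so some maximal cone $\tau$ of $\cF_n$ is properly contained in an $\Omega_\phi$. Pick $p$ in the interior of $\tau$. All cones of $\cF_n$ contain the lineality space $V$ of $\Omega_\phi$. We obtain a new eigenfan by replacing the cones that meet the interior of $\Omega_\phi$ with the cones $\rho+\R_{\geq0}p$, where $\rho\in\cF_n$ and $\rho\subseteq\partial\Omega_\phi$. If it refined $\cF_n$, then all these cones would lie in $\tau$. Then $\tau$ would contain $\partial\Omega_\phi$ and hence its convex hull $\Omega_\phi$, a contradiction.
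\end{proof}

\section{Counting Cones and Shortest Paths}\label{sec:count}

In this section $G$ is complete. A \emph{path system} is a family $P=(P_{ij})_{i\neq j}$ that consists of the unique shortest paths for some choice of positive arc lengths on $[n]$. Let $s_n$ be the number of path systems.

In the relative interior of a chamber, all cycles of $B$ other than loops are negative and all heaviest paths are unique. After adding an element of $V$ to $A$, the numbers $-b_{ij}$ with $i\neq j$ are positive lengths. Hence chambers correspond bijectively to path systems.

\begin{lem}\label{lem:fs}
We have $\,n\,s_n\leq f_n\leq\binom{n+1}{2}s_n$.
\end{lem}

\begin{proof}
By \eqref{eq:tran}, a chamber contributes $n$ maximal cones of $\cF_n$, and one more for each of its facets in $\partial L$. Suppose that such a facet lies in $N_C$, and let $(i,j)$ be an arc of $C$. In the relative interior of the facet, the rest of $C$ is the unique heaviest path from $j$ to $i$. So it is the path $P_{ji}$ of the chamber. The cycles of different facets are therefore arc-disjoint, and there are at most $\binom n2$ of them.
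\end{proof}

\begin{ex}
Let $n=3$. Call a pair $(i,j)$ \emph{direct} if $P_{ij}$ is an arc. If $(i,j)$ is indirect and $k$ is the third vertex, then $(i,k)$ and $(k,j)$ are direct. So the indirect pairs form an independent set in the hexagon $12,13,23,21,31,32$. All $18$ independent sets occur, as one sees by giving them length $3$ and all other arcs length $1$. The cone $N_C$ of a $2$-cycle is cut into four pieces, according to which arcs are best for entering and leaving the third vertex. The cone of a $3$-cycle is not cut. Thus $f_3=3\cdot18+3\cdot4+2=68$. \qed
\end{ex}

For the upper bound we use the signatures of Cizma and Linial \cite[\S 5]{CL}, which build on work of Graham, Yao and Yao \cite{GYY}. Our addition is a weighted count.

\begin{prop}\label{prop:upper}
We have $s_n\leq(19/3)^{n(n-1)}$.
\end{prop}

\begin{proof}
The \emph{signature} of $P$ is the integer vector $v(P)$ obtained by adding up $e_{ij}$ for each direct pair $(i,j)$ and $e_{ik}+e_{kj}$ for each indirect pair $(i,j)$, where $k$ is the second vertex of $P_{ij}$.

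We first check that $v(P)$ determines $P$. Let $\ell_{ij}$ be the distances for lengths realizing $P$, and suppose $v(P')=v(P)$. Then $\langle\ell,v(P')\rangle=\langle\ell,v(P)\rangle=\sum\ell_{ij}$. By the triangle inequality, the second vertex $k$ of each indirect path $P'_{ij}$ satisfies $\ell_{ik}+\ell_{kj}=\ell_{ij}$, so it lies on $P_{ij}$. By symmetry, $P$ and $P'$ have the same indirect pairs. Induction on the number of arcs in $P'_{ij}$ now gives $P'_{ij}=P_{ij}$.

Suppose that $P$ has $m$ indirect pairs. Let $y_\alpha$ and $z_\alpha$ count how often the pair $\alpha$ occurs as $(i,k)$ and as $(k,j)$ in the definition of $v=v(P)$. Then $\sum y_\alpha=\sum z_\alpha=m$. If $\alpha$ is direct then $v_\alpha=1+y_\alpha+z_\alpha$. If $\alpha$ is indirect then $y_\alpha=0$ and $v_\alpha=z_\alpha$. Put $p=7/10$ and $q=3/5$, and define
\[
\omega(0)=\frac1{pq},\qquad\omega(h)=\max\Bigl\{\frac{q^{h-1}}{p},\,p^{h-1}\Bigr\}\quad\text{for }h\geq1.
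\]
We have $\omega(v_\alpha)\geq p^{y_\alpha}q^{z_\alpha}$ for direct $\alpha$, and $\omega(v_\alpha)\geq q^{z_\alpha}/(pq)$ for indirect $\alpha$. Hence $\prod_\alpha\omega(v_\alpha)\geq1$. Summing over all nonnegative integer vectors $v$ shows that $s_n\leq(\sum_h\omega(h))^{n(n-1)}$. Finally,
\[
\sum_{h\geq0}\omega(h)\,=\,\frac{50}{21}+\frac{10}{7}+\frac67+\frac{18}{35}+\frac{343}{300}\,<\,\frac{19}{3}.\qedhere
\]
\end{proof}

The lower bound in \cite{CL} routes paths through a fixed matching of cheap edges. We use a narrow band of cheap arcs instead. Each pair outside the band will record two bits of information. The band itself is used by so many paths that each of its arcs records more than two bits, and this takes the base beyond $4$.

\begin{prop}\label{prop:lower}
There is a constant $\delta>0$ such that $s_n\geq2^{(2+\delta)n^2}$ for all large $n$.
\end{prop}

\begin{proof}
Fix an integer $w\geq 2$ and then a real number $0<\delta<1/100$ such that
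\begin{equation}\label{eq:constants}
(w-1)\log_2(w!)\geq1000\,w^2\qquad\text{and}\qquad w^3\exp\bigl(-16^{-w}/(5\delta)\bigr)\leq1/4.
\end{equation}
Let $n$ be large, $\Delta=\lfloor\delta n\rfloor$ and $W=3\Delta$. The \emph{blocks} of $[n]$ are the level sets of $k\mapsto\lceil k/w\rceil$. A pair of blocks $(K,J)$ is \emph{central} if both lie in $[n/4,n/2]$ and $\Delta/2\leq\min J-\min K\leq\Delta$. There are at least $\delta n^2/(10w^2)$ central pairs. We construct a random path system and show that no single system is likely to occur.

\smallskip\noindent\emph{Step 1: The random data.}
All the following choices are independent. For each central pair $(K,J)$ and each $k\in K\backslash\{\min K\}$, choose a uniformly random bijection $\pi(k,\cdot):J\to[w]$. Extend $\pi$ to a symmetric matrix whose remaining entries are zero. Fix a symmetric matrix $\xi$ whose entries above the diagonal lie in $(0,1/4)$ and, together with $1$, are linearly independent over $\mathbb{Q}$. Put
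\[
c(k,j)\,=\,(w+2)\,n\,\bigl(\lceil k/w\rceil-\lceil j/w\rceil\bigr)^2+\pi(k,j)+\xi(k,j).
\]

For each $i$, let $R_i=\{1,\ldots,i-2W-1\}$. Choose $h_i$ uniformly in $[\Delta]$. For each $k\in R_i$ choose an integer $m_{ik}\geq0$ with $\Pr(m_{ik}=m)=2^{-m-1}$. Let $y_1\leq y_2\leq\cdots$ list the elements $k\in R_i$, each with multiplicity $\max\{m_{ik}-1,0\}$. Let $z_1<z_2<\cdots$ list those with $m_{ik}=0$. In each list, an element has expected multiplicity $1/2$.

Call row $i$ \emph{typical} if, for every $k\in R_i$, the number of terms $\leq k$ in each list is within $n^{2/3}$ of $k/2$. By Chernoff bounds, all rows are typical with probability $1-o(1)$. In a typical row, $y_t$ and $z_t$ are both $2t+O(n^{2/3})$.

Match $y_t$ with $z_{t+h_i}$ whenever both exist. Let $Y_i$ be the multiset of matched terms $y_t$, and let $Z_i$ be the set of matched terms of the second list. These are disjoint. Among the maps $g:Z_i\to Y_i$ that use each element of $Y_i$ according to its multiplicity, let $g_i$ minimize $\sum_jc(g(j),j)$. The minimizer is unique by the choice of $\xi$.

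The quadratic term of $c$ dominates the other two and is strictly convex. Hence $g_i$ joins the same pairs of blocks as the order-preserving matching $y_t\leftrightarrow z_{t+h_i}$, with the same multiplicities. In a typical row we get $|g_i(j)-j|\leq2\Delta+O(n^{2/3})\leq W$.

There are real numbers $u_{ik}$, for $k\in Y_i$, such that for each $j\in Z_i$,
\begin{equation}\label{eq:dual}
\text{$g_i(j)$ is the unique minimizer of $\,u_{ik}+c(k,j)\,$ over $k\in Y_i$.}
\end{equation}
Indeed, \eqref{eq:dual} is a system of strict difference constraints. It is solvable if every cycle of constraints has positive total. That total is the change in cost when $g_i$ is modified around the cycle, so it is positive.

The data $(h_i,m_{ik})$ will govern the paths from $i$ to $R_i$. We draw a second, independent copy of these data to govern the paths from $R_i$ to $i$. An outcome is \emph{typical} if all rows of both copies are typical.

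\smallskip\noindent\emph{Step 2: The lengths.}
Fix a typical outcome and a sufficiently small $\varepsilon>0$. Put $\theta(k)=1+k/(10n)$. An arc $(k,j)$ with $0<|k-j|\leq W$ is \emph{short}, and has length $\theta(k)+\theta(j)+\varepsilon c(k,j)$. An arc $(i,k)$ with $k\in R_i\backslash Z_i$ is \emph{long}. It has length $4-\theta(k)+\varepsilon u_{ik}$ if $k\in Y_i$, and length $4$ otherwise. Long arcs $(k,i)$ are defined in the same way from the second copy. All other arcs have length $100$.

We claim that the unique shortest path from $i$ to $j\in R_i$ is $i\to g_i(j)\to j$ if $j\in Z_i$, and is the arc $i\to j$ otherwise. The claimed path has length $4+\theta(j)+O(\varepsilon)\leq5.1+O(\varepsilon)$ in the first case, and at most $4$ in the second. Paths with three or more arcs, or with two long arcs, have length at least $5.8-O(\varepsilon)$. At most two short arcs cannot reach $j$ from $i$. Two kinds of competitors remain.
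\begin{itemize}
\item For a short arc $i\to i'$ followed by a long arc, we have $i,i'>j$. The length is at least $4+\theta(i)+\theta(i')-\theta(j)-O(\varepsilon)$, which exceeds that of the claimed path.
\item For a long arc $i\to k$ followed by a short arc, we have $k<i$. The length is $4+\theta(j)+\varepsilon(u_{ik}+c(k,j))$ if $k\in Y_i$, and more than $6$ otherwise.
\end{itemize}
The claim now follows from \eqref{eq:dual}. The paths from $R_i$ to $i$ are handled by reversing all arcs. A small perturbation keeps these paths and makes all other shortest paths unique. We fix one such perturbation for each typical outcome, and obtain a path system $P$. This system determines all $Z_i$ and $g_i$, for both copies.

\smallskip\noindent\emph{Step 3: Recovering the data.}
In a typical row, all unmatched terms lie among the first $W$ or the last $W$ elements of $R_i$. For every other $k\in R_i$, the number $m_{ik}$ counts the $j\in R_i$ for which $P_{ij}$ begins with the arc $i\to k$. So $P$ determines at least $n^2/2-12\delta n^2-n$ of the numbers $m_{ik}$ in each copy. By typicality their mean is $1+o(1)$. The probability that these numbers take the values prescribed by $P$ is therefore
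\begin{equation}\label{eq:prob}
\prod2^{-m_{ik}-1}\,\leq\,2^{-(1-24\delta-o(1))n^2}\qquad\text{for each copy.}
\end{equation}

We next recover much of $\pi$, using the first copy. Let $(K,J)$ be central and $k_0=\min K$. A \emph{test} consists of an element $k\in K\backslash\{k_0\}$ and two elements $j,j'\in J$. If $g_i$ maps $\{j,j'\}$ onto $\{k_0,k\}$, then optimality gives $g_i(j)=k$ if and only if $\pi(k,j)<\pi(k,j')$. So $P$ decides this comparison.

We say that row $i$ \emph{performs} the test if $m_{ik_0}=m_{ik}=2$, $m_{ij}=m_{ij'}=0$, all other $m_{il}$ with $l\in K\cup J$ equal $1$, and the order-preserving matching joins $\{k_0,k\}$ to $\{j,j'\}$. Then $g_i$ does map $\{j,j'\}$ onto $\{k_0,k\}$, because it joins the same pairs of blocks.

Let $i>3n/4$, so that $K\cup J\subset R_i$. The conditions on the $m_{il}$ hold with probability $16^{-w}$. If they hold and the row is typical, then the condition on the matching holds for exactly one value of $h_i$. That value is $(\min J-\min K)/2+O(n^{2/3})$, so it lies in $[\Delta]$. Hence row $i$ performs the test with probability at least $(16^{-w}-o(1))/\Delta$. The rows are independent, so the probability that no row performs it is at most $\exp(-16^{-w}/(5\delta))$.

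Each central pair has fewer than $w^3$ tests. By \eqref{eq:constants} and Markov's inequality, with probability at least $1/2$, at least half of the central pairs have all their tests performed. Call an outcome \emph{good} if it is typical and has this property. Good outcomes have total probability at least $1/3$.

\smallskip\noindent\emph{Step 4: The count.}
Let $P$ come from a good outcome. All typical outcomes that give $P$ agree on $\pi$ over a fixed set of at least $\delta n^2/(20w^2)$ central pairs. By \eqref{eq:constants}, this agreement has probability at most
\[
(w!)^{-(w-1)\delta n^2/(20w^2)}\,\leq\,2^{-50\delta n^2}.
\]
It is independent of the two events in \eqref{eq:prob}. So the typical outcomes that give $P$ have total probability at most $2^{-(2+2\delta-o(1))n^2}$. Hence $s_n\geq\frac13\,2^{(2+2\delta-o(1))n^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
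Combine Lemma \ref{lem:fs} with Propositions \ref{prop:upper} and \ref{prop:lower}, and note that $\binom{n+1}2\leq(19/3)^n$.
\end{proof}

Cizma and Linial \cite[Theorem 5.1]{CL} showed that the number of path systems arising from symmetric lengths lies between $2^{(0.51-o(1))n^2}$ and $2^{1.38n^2}$. The proofs above narrow this range to $2^{(1+\delta)n^2}$ and $2^{1.34n^2}$ for large $n$. For the lower bound, use the same copy of the data in both directions and perturb symmetrically, so that \eqref{eq:prob} is applied once. For the upper bound, index signatures by unordered pairs and read each path from its smaller endpoint. This gives $(19/3)^{\binom n2}$.

\section{Sparse Matrices and the Fan Property}\label{sec:sparse}

We return to an arbitrary strongly connected graph $G$. For $A\in\R^E$ and any vertex $u$, critical or not, let $r^u\in\R^E_{\geq0}$ be the vector of slacks with respect to column $u$ of $B^*$:
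\[
r^u_{ij}\,=\,B^*_{iu}-B^*_{ju}-b_{ij}.
\]

\begin{lem}\label{lem:swap}
Let $\alpha$ and $\beta$ be arcs in series, with tails $u$ and $v$. Then $e_\alpha-e_\beta\in V$, and $r^v$ is obtained from $r^u$ by exchanging the entries $\alpha$ and $\beta$.
\end{lem}

\begin{proof}
The vector $e_\alpha-e_\beta$ sums to zero on every cycle. As $G$ is strongly connected, it has the form $(x_i-x_j)$, and so it lies in $V$. Let $U=\{i:x_i\geq x_u\}$. Then $\alpha$ is the only arc leaving $U$. Some arc enters $U$, and only $\beta$ can do so. Hence
\[
B^*_{iv}=B^*_{iu}+B^*_{uv}\ \text{ for }i\in U,\qquad B^*_{iu}=B^*_{iv}+B^*_{vu}\ \text{ for }i\notin U.
\]
The difference of the two columns is constant on $U$ and on its complement. So $r^u-r^v$ is a multiple of $e_\alpha-e_\beta$. Every path from $u$ to $v$ starts with $\alpha$, which gives $r^v_\alpha=0$. Likewise $r^u_\beta=0$. It follows that $r^u_\alpha=r^v_\beta$.
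\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Assume the condition on cycles. Let $A$ be a relative interior point of $\Omega_\phi\cap\Omega_\psi$, and choose equivalent vertices $u$ and $v$ on the cycles of $\phi$ and $\psi$. By \eqref{eq:omega} and \eqref{eq:column}, the smallest face of $\Omega_\phi$ containing $A$ is
\[
V+\R_{\geq0}\{-e_\alpha:r^u_\alpha>0\}.
\]
The same formula with $r^v$ gives the smallest face of $\Omega_\psi$ containing $A$. Applying Lemma \ref{lem:swap} along a chain from $u$ to $v$, we see that these two faces coincide. They contain $\Omega_\phi\cap\Omega_\psi$, so that intersection is a face of both cones.

Conversely, suppose that the cones form a fan. It suffices to treat disjoint cycles $C$ and $C'$. Take a path from $C'$ to $C$ with as few arcs as possible, and let $\gamma'$ be the arc of $C'$ leaving its first vertex. The union of $C$, this path and $C'\backslash\{\gamma'\}$ extends to a connected function $\phi$. Let $F$ be the facet of $\Omega_\phi$ on which $\gamma'$ is tight.

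A relative interior point $A$ of $F$ lies in $N_{C'}$, and hence in some $\Omega_\psi$ whose cycle is $C'$. By the fan property, $F$ is also a facet of $\Omega_\psi$, say the one on which the arc $\gamma\notin\psi$ is tight. The cycle $C$ is critical for $A$, so it lies in $\psi\cup\{\gamma\}$. It does not lie in $\psi$, and therefore $\gamma\in C$.

The rays of the simplicial cone $F/V$ are indexed both by $E\backslash(\phi\cup\{\gamma'\})$ and by $E\backslash(\psi\cup\{\gamma\})$. This gives a bijection $\alpha\mapsto\beta$ between these two sets such that
\[
e_\alpha-\nu e_\beta\,=\,(\mu+x_i-x_j)
\]
for some $\nu>0$, $\mu\in\R$ and $x\in\R^n$. Neither arc lies on $C$, so summing over $C$ gives $\mu=0$. Summing over any other cycle then shows that it contains $\alpha$ if and only if it contains $\beta$. So $\alpha$ and $\beta$ are equal or in series, and their tails are equivalent.

Passing to complements, we find that $\phi\cup\{\gamma'\}$ and $\psi\cup\{\gamma\}$ have the same number of arcs with tail in any given equivalence class. The same is true of $\phi$ and $\psi$, since each has one arc leaving every vertex. Hence the tails of $\gamma\in C$ and $\gamma'\in C'$ are equivalent.
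\end{proof}

\begin{ex}
If no two arcs are in series, then the cones form a fan if and only if $G$ has no two disjoint cycles. Such graphs were classified by McCuaig \cite{McC}. This case covers $\R^{n\times n}$ for $n\geq3$, and so we recover the failure of the fan property in \cite{ST}. For tridiagonal matrices, the arcs $(i,i+1)$ and $(i+1,i)$ are in series. All vertices are equivalent, and the cones form a fan for every $n$.

For the complete graph without loops, the cones form a fan exactly when $n\leq3$. When $n=3$ there are $8$ of them, while $(\lambda,B^*)$ has $14$ domains of linearity. So Theorem \ref{thm:main} (a) does not extend to all supports. \qed
\end{ex}

\section{Skew-Symmetric Matrices}\label{sec:skew}

On the subspace $\wedge_2\R^n$ of skew-symmetric matrices, the full-dimensional cones $\Omega_\phi\cap\wedge_2\R^n$ are those for which the cycle of $\phi$ has length at least $3$. They fail to form a fan when $n\geq6$; see \cite[\S 4]{ST}. Let $g_n$ be the least number of maximal cones in a complete fan in $\wedge_2\R^n$ each of whose maximal cones lies in some $\Omega_\phi$.

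\begin{thm}\label{thm:skew}
For $n\geq6$ we have $\,s_{\lfloor n/3\rfloor}\leq g_n\leq f_n$. Hence $g_n=2^{\Theta(n^2)}$.
\end{thm}

\begin{proof}
Intersecting $\cF_n$ with $\wedge_2\R^n$ gives the upper bound. For the lower bound, let $\cG$ be a fan with $g_n$ maximal cones as above. Put $k=\lfloor n/3\rfloor$, fix disjoint $3$-cycles $C_1,\ldots,C_k$, and set
\[
X\,=\,\wedge_2\R^n\cap N_{C_1}\cap\cdots\cap N_{C_k}.
\]
Each $C_a$ is the only critical cycle of some skew-symmetric matrix, so such matrices are dense in $\wedge_2\R^n\cap N_{C_a}$. The proof of Lemma \ref{lem:forced} therefore applies to these cycles and to $\cG$. It shows that $\wedge_2\R^n\cap N_{C_1}$ is a union of maximal cones $\sigma\in\cG$. As $X$ is a face of that cone, each $\sigma\cap X$ is a face of $\sigma$. By the same proof, the columns of $B^*$ indexed by vertices of $C_1,\ldots,C_k$ are linear on $\sigma\cap X$.

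Choose two distinct vertices $p_a,q_a$ on each $C_a$. Let $U$ be the open set of positive arc lengths $\ell$ on $[k]$ with $\sum\ell_{ab}<1$. For $\ell\in U$ we define a skew-symmetric matrix $A(\ell)$ as follows. The arcs of the cycles $C_a$ have weight $1$. For $a<b$, the arc $(p_a,p_b)$ has weight $1-\ell_{ab}$ and the arc $(q_b,q_a)$ has weight $1-\ell_{ba}$. The reverses of these arcs have the opposite weights, and all other entries are zero.

We have $\lambda(A(\ell))=1$ and $A(\ell)\in X$. In $-B$, the cycles $C_a$ have length zero, the chosen arcs have lengths $\ell_{ab}$, and every other arc has length at least $1$. So $-B^*_{p_ap_b}$ is the $\ell$-distance from $a$ to $b$.

The preimages of the cones $\sigma\cap X$ under the affine map $\ell\mapsto A(\ell)$ thus cover $U$ by at most $g_n$ relatively closed sets, and the distance matrix is affine on each of them. On the other hand, the distance matrix agrees with $s_k$ different linear maps on nonempty open subsets of $U$, one for each path system. Each of these open sets has an open subset inside one of the covering sets, and no covering set can serve two of them. Hence $g_n\geq s_k$. The last assertion follows from Propositions \ref{prop:upper} and \ref{prop:lower} and Lemma \ref{lem:fs}.
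\end{proof}

\smallskip

Theorem \ref{thm:main} identifies the smallest eigenfan exactly, but gives its size only up to a constant factor in the exponent. Our constant $\eta$ is extremely small, and serves to rule out the base $4$. Does $f_n^{1/n^2}$ converge, and to what limit? We also do not know whether the smallest eigenfan is unique for skew-symmetric matrices, or for supports in which some loops are missing.

\end{document}
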